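\documentclass[11pt]{article}
\usepackage[a4paper,left=2.4cm,right=2.4cm,top=3cm,bottom=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Es}{\mathbb{E}^{*}}
\newcommand{\Ps}{\mathbb{P}^{*}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\x}{{\bf x}}
\newcommand{\ad}{\alpha_{\rm d}}

\title{Staying on the path: a sharp threshold for Monte-Carlo dynamics\\ in the connected cluster of the symmetric binary perceptron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbier predicted that the symmetric binary perceptron has a delocalized cluster of solutions with a Markovian (``no-memory'') geometry. He explored it numerically with a Monte-Carlo algorithm that weights each margin by a function $G$, the Dirichlet ground state of the Ornstein-Uhlenbeck operator on $[-\kappa,\kappa]$. We replace $G$ by $G^2$ and analyze the resulting equilibrium dynamics rigorously. Let $\lambda(\kappa)$ be the ground-state eigenvalue. We prove that $\ad=|\log\kappa|/\lambda(\kappa)$ is an asymptotically sharp threshold for the constraint density, both as $\kappa\to0$ and as $\kappa\to\infty$. Below it, the dynamics decorrelates in a number of flips linear in the system size, and its overlap follows the no-memory law $e^{-\gamma t}$ with an explicit rate. Above it, the dynamics is trapped for an exponential time, and long no-memory paths do not exist. The original weight $G$ is already trapped above $4/\lambda(\kappa)$, so the range of densities is extended by the diverging factor $|\log\kappa|/4$.
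\end{abstract}

\section{Introduction}
In a rugged landscape, the most numerous minima need not be the ones that a local dynamics can visit. The binary perceptron is a standard example. Its typical solutions are isolated at every constraint density \cite{KM}, a fact that is proved for the symmetric binary perceptron (SBP) \cite{APZ,PX,ALS1}. Efficient algorithms nevertheless find solutions, and their success has been attributed to rare dense regions of the solution space \cite{Baldassi}. One would like to know how to bias a local dynamics so that it moves freely in such a region, and up to which density this is possible.

Barbier \cite{B25} addressed these questions with an ensemble of chains of solutions, building on \cite{B24}. He assumed that the overlap decays exponentially along a chain (the no-memory \emph{Ansatz}). He obtained a delocalized cluster whose margins are reweighted by a function $G$ at its edge and by $G^2$ in its core, together with a local stability threshold that he located numerically. In his simulations, a Monte-Carlo algorithm targeting the edge decorrelates exponentially until about this threshold. However, the number of attempted flips per spin that it needs grows with the system size. The follow-up \cite{B26} studies chains with memory through an annealed saddle point. These predictions are not rigorous.

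Other works approach the problem from different sides. Biasing a measure to delay its dynamical transition was studied for sparse models in \cite{BRS}. For the binary perceptron, replica computations indicate that a weight vanishing faster than linearly at the boundary removes freezing \cite{SDBL,MPZ}. Abbe, Li and Sly \cite{ALS2} proved that a cluster of maximal diameter exists at low density (for $\pm1$ patterns), by a construction unrelated to Monte-Carlo dynamics. Regarding the search problem at small $\kappa$, an online algorithm succeeds at densities of order $\kappa^2$ \cite{BS}, and stable algorithms fail beyond a density of order $\kappa^2\log(1/\kappa)$ \cite{GKPX}. The threshold for Lipschitz algorithms is characterized in \cite{HSS}. Glauber dynamics on random $k$-SAT has recently been analyzed up to the reconstruction threshold \cite{kSAT}. To our knowledge, no decorrelation theorem was available for single-flip Monte-Carlo dynamics on SBP solutions, at any positive density.

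In this paper we prove such a theorem, up to the asymptotically exact threshold. The change to the algorithm of \cite{B25} is to target the core of the cluster instead of its edge. This removes the slowdown with system size and extends the admissible densities by an unbounded factor. The no-memory law is derived instead of assumed, and it holds up to the density at which no-memory paths cease to exist. Our results concern the dynamics started at equilibrium, and they are sharp for small and for large $\kappa$.

Sec.~\ref{sec:def} defines the dynamics and states the results. Sec.~\ref{sec:fast} proves the exponential decay, and Sec.~\ref{sec:slow} treats the trapped regime. The detailed computations are in the appendices.

\section{Definitions and physical picture}\label{sec:def}
\subsection{The model}
Let $\xi^1,\dots,\xi^M$ be independent standard Gaussian vectors of $\mathbb R^N$, with $M=\lfloor\alpha N\rfloor$. The margins of $\x\in\{-1,+1\}^N$ are $w^\mu(\x)=\xi^\mu\cdot\x/\sqrt N$, and $\x$ is a solution if $|w^\mu(\x)|\le\kappa$ for all $\mu$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function.

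A \emph{weight} is a bounded even function $g\ge0$ that vanishes outside $[-\kappa,\kappa]$ and satisfies $\int g\varphi=1$. It defines a probability measure on solutions,
\begin{equation}
\nu(\x)=\frac{W(w(\x))}{2^NZ},\qquad W(w)=\prod_{\mu=1}^Mg(w^\mu),\qquad Z=2^{-N}\sum_\x W(w(\x)).
\end{equation}
We also set $\chi(g)=\int g^2\varphi-1$.

Let $\x^j$ be $\x$ with spin $j$ flipped. In the Metropolis dynamics, each spin attempts a flip at rate one, and the flip is accepted with probability
\begin{equation}
r_j(\x)=\min\{1,\nu(\x^j)/\nu(\x)\}.
\end{equation}
One unit of time thus corresponds to $N$ attempts. We draw $\x(0)$ from $\nu$, so that the trajectory is a stationary path of solutions. The overlap is $Q(t)=\x(0)\cdot\x(t)/N$. Brackets $\langle\cdot\rangle$ average over the trajectory, and $\E$ averages over the patterns.

\subsection{Edge weight and core weight}
Let $\lambda=\lambda(\kappa)$ and $G$ be the smallest eigenvalue and the positive eigenfunction of
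\begin{equation}\label{eq:G}
G''-wG'=-\lambda G\ \text{ on }(-\kappa,\kappa),\qquad G(\pm\kappa)=0,\qquad\int G^2\varphi=1 .
\end{equation}
We extend $G$ by zero. It is the function $G^{\rm energ.}_{\lambda^{\rm top}}$ of \cite{B25} in the limit of infinitesimal steps. The edge and core weights are
\begin{equation}
g_{\rm edge}=G\Big/\!\int G\varphi,\qquad g_{\rm core}=G^2 .
\end{equation}
The flat weight is the one that is constant on $[-\kappa,\kappa]$.

For the core weight, we define the margin density $p$, the force $F$ and an auxiliary function $a$ by
\begin{equation}\label{eq:a}
p=G^2\varphi,\qquad F=-\frac{2G'}{G},\qquad a(w)=\frac1{p(w)}\int_w^\kappa Fp .
\end{equation}
We write $p(f)=\int fp$. Note that $p(F^2)=4\int G'^2\varphi=4\lambda$. The parameters of the dynamics are
\begin{equation}
\eps=4\alpha\lambda,\qquad \bar r=2\Phi(-\sqrt\eps),\qquad\gamma=2\bar r,\qquad\omega=\alpha\,p(a^2).
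\end{equation}
To treat small and large margins together, we set
\begin{equation}
\ell=\min(\kappa,1/\kappa),\qquad \ad(\kappa)=\frac{|\log\kappa|}{\lambda(\kappa)} .
\end{equation}
The following estimates are proved in App.~\ref{app:G}. The asymptotics of $\lambda$ are classical.

\begin{lemma}\label{lem:G}
We have $\lambda\sim\pi^2/(4\kappa^2)$ as $\kappa\to0$, and $\lambda\sim2\kappa\varphi(\kappa)$ as $\kappa\to\infty$. For $\ell$ small, $p(a^2)\le C\lambda\ell^2$, and $\chi(g)\le C\lambda\ell$ for the flat, edge and core weights. The constant $C$ is universal.
\end{lemma}

In particular,
\begin{equation}
\ad\underset{\kappa\to0}{\sim}\frac4{\pi^2}\,\kappa^2\log\frac1\kappa,\qquad\qquad \ad\underset{\kappa\to\infty}{\sim}\frac{\log\kappa}{2\kappa\varphi(\kappa)} .
\end{equation}

\subsection{Main results}
When $Z=0$ the dynamics is undefined. In that case we give the squared error below its maximal value $4$, and we count the event in part (b) as occurring.

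\begin{theorem}\label{thm:main}
Fix $c>0$ and let $\alpha=c\,\ad(\kappa)$. The following holds for $\ell$ small enough, depending only on $c$. Here $o(1)$ refers to $\ell\to0$.
\begin{itemize}
\item[(a)] If $c<1$, the dynamics with the core weight satisfies
\begin{equation}
\limsup_{N\to\infty}\ \E\,\sup_{t\ge0}\big\langle(Q(t)-e^{-\gamma t})^2\big\rangle\le\ell^{\,\min(1-c,\,1/2)-o(1)} .
\end{equation}
\item[(b)] If $c>1$, then for every weight $g$ there is $\zeta>0$ such that
\begin{equation}
\limsup_{N\to\infty}\ \mathbb P\Big(\inf_{t\le e^{\zeta N}}Q(t)<1-\ell^2\Big)\le2\sqrt{\alpha\chi(g)} .
\end{equation}
For the flat, edge and core weights, the right-hand side is at most $\ell^{1/2-o(1)}$.
\item[(c)] If $c>1$, there are $m\in(0,1)$, $k\in\mathbb N$ and $\zeta>0$ such that, with probability tending to one as $N\to\infty$, no solutions $\x_0,\dots,\x_k$ satisfy $|\x_j\cdot\x_{j'}/N-m^{|j-j'|}|\le\zeta$ for all $j,j'$.
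\end{itemize}
\end{theorem}

By stationarity, (a) gives $\x(t)\cdot\x(t')/N\approx e^{-\gamma|t-t'|}$. This is the no-memory profile of \cite{B25}, with the rate that was fitted there replaced by an explicit one. It also follows that a $\nu$-typical solution is joined by single flips to nearly orthogonal solutions. Part (c) shows that no stability criterion can validate the no-memory geometry beyond $(1+o(1))\ad$.

Part (a) follows from a bound that holds for all values of the parameters.

\begin{theorem}\label{thm:all}
For every $\kappa>0$ and $\alpha>0$, the dynamics with the core weight satisfies
\begin{equation}
\limsup_{N\to\infty}\ \E\,\sup_{t\ge0}\big\langle(Q(t)-e^{-\gamma t})^2\big\rangle\le15(1+\sqrt\eps)\sqrt{\omega/\gamma}+8\sqrt{\alpha\chi(g_{\rm core})} .
\end{equation}
\end{theorem}

A heuristic argument explains the value of $\ad$. A flip changes the energy $-\log W$ by an approximately Gaussian amount, with mean $2\eps$ and variance $4\eps$. It is therefore accepted with probability $\bar r=\ell^{2c+o(1)}$. The force on a margin varies on the scale $\ell$, so it is renewed after about $\ell^2N$ accepted flips, that is, after a time $\ell^2/\bar r$. For $c<1$ this time is much shorter than the interval between two attempts at the same spin. Each spin then sees a fresh field at every attempt and flips at the constant rate $\bar r$. For a general weight, $\eps$ is replaced by $4\alpha\int[(\sqrt g)']^2\varphi$, and the core weight minimizes this quantity.

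\section{The no-memory dynamics in the core}\label{sec:fast}
\subsection{From the quenched to the planted model}
We use the planting technique \cite{ACO,PX,ALS1}. Let $\Ps$ be the law of $(\xi,\x)$ with density $W(w(\x))$ relative to Gaussian patterns and an independent uniform $\x$. Under $\Ps$, the law of $\xi$ has density $Z$, and the law of $\x$ given $\xi$ is $\nu$.

\begin{lemma}\label{lem:TV}
For every weight, the total variation distance between the laws of $\xi$ under $\mathbb P$ and $\Ps$ is at most $2\sqrt{\alpha\chi}$.
\end{lemma}
\begin{proof}
We may assume $\alpha\chi\le1/4$. Let $c_n$ be the coefficients of $g$ in the orthonormal Hermite basis. We have $c_0=1$, and the odd coefficients vanish. For standard Gaussians $w,w'$ with correlation $q$, this gives
\[
\E\, g(w)g(w')=\sum_nc_n^2q^n\le1+\chi q^2 .
\]
Let $S$ be a sum of $N$ independent uniform signs. Then
\[
\E Z^2\le\E\, e^{\alpha\chi S^2/N}\le(1-2\alpha\chi)^{-1/2}\le1+2\alpha\chi .
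\]
The second inequality follows from a Gaussian linearization of the square and from $\cosh y\le e^{y^2/2}$. Since $\E Z=1$, the distance $\frac12\E|Z-1|$ is at most $\sqrt{\alpha\chi/2}$.
\end{proof}

\subsection{A flow for the acceptance rate}
In the rest of this section $g=g_{\rm core}$. Write $\nabla_jf(\x)=f(\x^j)-f(\x)$. The generator and the Dirichlet form of the dynamics are
\[
Lf=\sum_jr_j\nabla_jf,\qquad\cD(f)=\frac12\sum_j\nu\big(r_j(\nabla_jf)^2\big).
\]
The main step is to show that $r_i-\bar r$ is almost uncorrelated with every slowly varying observable.

\begin{proposition}\label{prop:flow}
For each spin $i$, there are nonnegative functions $A_i,B_i$ of the patterns such that, for all $f$,
\begin{equation}\label{eq:key}
\big|\nu\big((r_i-\bar r)f\big)\big|\le A_i\sqrt{\cD(f)}+B_i\|f\|_\infty .
\end{equation}
Uniformly in $i$, they satisfy
\begin{equation}\label{eq:AB}
\limsup_{N\to\infty}\Es A_i^2\le\omega,\qquad\limsup_{N\to\infty}\Es B_i\le(1+2\sqrt\eps)\sqrt{\omega\bar r} .
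\end{equation}
Moreover $\Es r_i\to\bar r$.
\end{proposition}

The proof uses a flow, in the spirit of the $H^{-1}$ estimates of Kipnis and Varadhan \cite{KV}. Suppose that functions $\theta_j$ satisfy $\theta_j(\x^j)=-\theta_j(\x)$, and let $T=\sum_{j\ne i}r_j\theta_j$. Detailed balance gives
\[
\nu(Tf)=-\frac12\sum_{j\ne i}\nu(r_j\theta_j\nabla_jf).
\]
By the Cauchy-Schwarz inequality, \eqref{eq:key} then holds with
\begin{equation}\label{eq:defAB}
A_i^2=\frac12\sum_{j\ne i}\nu(r_j\theta_j^2),\qquad B_i=\nu\big(|r_i-\bar r-T|\big).
\end{equation}
In App.~\ref{app:flow} we construct a flow that satisfies \eqref{eq:AB}. It uses the other $N-1$ spins to transport the field acting on spin $i$. The remainder is measured in $L^1$ because accepted flips are rare events, and this is what allows us to reach every $c<1$.

\subsection{Exponential decay of the overlap}
\begin{proof}[Proof of Theorem~\ref{thm:all}]
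Let $I$ be a set of $k\in\{1,2\}$ spins. Put $x_I=\prod_{i\in I}x_i$, $f_t=e^{tL}x_I$ and $C_I(t)=\nu(x_If_t)$. We have $\|f_t\|_\infty\le1$. Since $\frac{d}{dt}\nu(f_t^2)=-2\cD(f_t)$, we also have $\int_0^\infty\cD(f_t)\,dt\le1/2$.

The operator $L$ is self-adjoint and $Lx_I=-2\sum_{i\in I}r_ix_I$. Hence
\begin{equation}\label{eq:ode}
C_I'(t)=-k\gamma\,C_I(t)-2\sum_{i\in I}\nu\big((r_i-\bar r)\,x_If_t\big).
\end{equation}
We apply \eqref{eq:key} to $x_If_t$, using $\sqrt{\cD(x_If_t)}\le\sqrt{\cD(f_t)}+\sqrt{\cD(x_I)}$. Solving \eqref{eq:ode} and using the Cauchy-Schwarz inequality in time, we find
\begin{equation}
\sup_{t\ge0}\big|C_I(t)-e^{-k\gamma t}\big|\le2\sum_{i\in I}\left[\frac{A_i}{2\sqrt{k\gamma}}+\frac{A_i\sqrt{\cD(x_I)}+B_i}{k\gamma}\right].
\end{equation}
Now $\cD(x_I)=2\sum_{i\in I}\nu(r_i)$, so $\Es\cD(x_I)\to k\gamma$. By \eqref{eq:AB}, the planted mean of the left-hand side is asymptotically at most
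\[
\Delta_k=\sqrt{\omega/\gamma}\,\big[3\sqrt k+\sqrt2\,(1+2\sqrt\eps)\big].
\]

The mean $\langle Q(t)\rangle$ is the average of $C_{\{i\}}(t)$ over spins. Up to $O(1/N)$, $\langle Q(t)^2\rangle$ is the average of $C_{\{i,j\}}(t)$ over pairs. We can write
\[
\big\langle(Q-e^{-\gamma t})^2\big\rangle=\big(\langle Q^2\rangle-e^{-2\gamma t}\big)-2e^{-\gamma t}\big(\langle Q\rangle-e^{-\gamma t}\big).
\]
The supremum of this quantity over $t$ has planted mean asymptotically at most $\Delta_2+2\Delta_1\le15(1+\sqrt\eps)\sqrt{\omega/\gamma}$. It takes values in $[0,4]$, so Lemma~\ref{lem:TV} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Here $\eps=4c\log(1/\ell)$, so $\gamma=\ell^{2c+o(1)}$. Lemma~\ref{lem:G} gives $\omega\le\ell^{2-o(1)}$ and $\alpha\chi\le\ell^{1-o(1)}$. We insert these bounds in Theorem~\ref{thm:all}.
\end{proof}

\section{Trapping and the end of no-memory paths}\label{sec:slow}
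\subsection{A bottleneck criterion}
Let $P_\tau$ be the Ornstein-Uhlenbeck semigroup. Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the scalar product and norm of $L^2(\varphi)$. Thus $(f,P_\tau f)=\E f(w)f(w')$ for standard Gaussians with correlation $m=e^{-\tau}$. Let $s(m)$ be the binary entropy of $(1-m)/2$. The next lemma is an annealed Franz-Parisi bound \cite{FP}, close in spirit to the planted argument of \cite{EA}.

\begin{lemma}\label{lem:trap}
Let $g$ be a weight, and suppose that $s(m)+\alpha\log(\sqrt g,P_\tau\sqrt g)<0$ with $m=e^{-\tau}$. Then there is $\zeta>0$ such that, with $\Ps$-probability tending to one, $Q(t)\ge m$ for all $t\le e^{\zeta N}$.
\end{lemma}
\begin{proof}
To reach $Q<m$, the trajectory must visit a point at Hamming distance $n=\lfloor(1-m)N/2\rfloor$ from $\x(0)$. After any fixed number of attempts, the configuration has law $\nu$. So the probability of starting at $\x$ and being then at $\bf y$ is at most
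\[
\min\{\nu(\x),\nu({\bf y})\}\le\sqrt{\nu(\x)\nu({\bf y})} .
\]
The attempt times are independent of the successive configurations, and there are $Nt$ attempts on average before time $t$. The planted probability of visiting distance $n$ before time $t$ is therefore at most
\[
Nt\ \E\Big[Z\sum_{d(\x,{\bf y})=n}\sqrt{\nu(\x)\nu({\bf y})}\Big]\le t\,\exp\Big(N\big[s(m)+\alpha\log(\sqrt g,P_\tau\sqrt g)+o(1)\big]\Big).
\]
This tends to zero for $t=e^{\zeta N}$ with $\zeta$ small.
\end{proof}

\subsection{Above the threshold}
Let $\Lambda_\tau$ be the supremum of $(f,P_\tau f)$ over $f$ with $\|f\|=1$ that vanish outside $[-\kappa,\kappa]$. This is the eigenvalue $\lambda^{\rm top}$ of \cite{B25} at overlap $m=e^{-\tau}$.

\begin{lemma}\label{lem:Lambda}
For $\tau,\varrho>0$, let $y=\tau\lambda(\kappa+\varrho)/(1+\sqrt\tau/\varrho)^2$. Then $1-\Lambda_\tau\ge y/(1+2y)$.
\end{lemma}
\begin{proof}
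Take an admissible $f$, and put $\Delta=1-(f,P_\tau f)$ and $u=P_{\tau/2}f$. For $z\ge0$ we have $ze^{-z}\le1-e^{-z}$ and $(1-e^{-z/2})^2\le1-e^{-z}$. The spectral theorem then gives
\[
\|u\|^2=1-\Delta,\qquad\|u'\|^2\le\Delta/\tau,\qquad\|u-f\|^2\le\Delta .
\]
In particular, $u$ has squared norm at most $\Delta$ outside $[-\kappa,\kappa]$.

Let $\vartheta$ equal $1$ on $[-\kappa,\kappa]$, vanish for $|w|\ge\kappa+\varrho$, and be linear in between. Then $\|\vartheta u\|^2\ge1-2\Delta$ and $\|(\vartheta u)'\|\le\sqrt{\Delta/\tau}+\sqrt\Delta/\varrho$. The Rayleigh principle on $[-\kappa-\varrho,\kappa+\varrho]$ yields $\Delta\ge(1-2\Delta)y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Fix a small $\eta>0$, and take $\varrho=\eta\ell$, $\tau=\eta^4\ell^2$ and $m=e^{-\tau}$. By Lemma~\ref{lem:G}, $\lambda(\kappa+\varrho)/\lambda(\kappa)$ tends to $(1+\eta)^{-2}$ as $\kappa\to0$ and to $e^{-\eta}$ as $\kappa\to\infty$. Moreover $\tau\lambda=O(\eta^4)$. Lemma~\ref{lem:Lambda} thus gives $\log\Lambda_\tau\le-(1-O(\eta))\tau\lambda$ for small $\ell$.

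We also have $s(m)\le\frac\tau2\log(2e/\tau)=\tau(|\log\kappa|+C_\eta)$. Hence
\begin{equation}\label{eq:neg}
s(m)+\alpha\log\Lambda_\tau\le\tau\big[|\log\kappa|+C_\eta-(1-O(\eta))\,c\,|\log\kappa|\big]<0
\end{equation}
if $\eta$ is small in terms of $c>1$, and $\ell$ is then small enough. Since $m\ge1-\ell^2$, part (b) follows from Lemmas~\ref{lem:trap}, \ref{lem:TV} and \ref{lem:G}.

For (c) we use the first moment. Let $o_\zeta(1)$ denote a term that vanishes as $\zeta\to0$, at fixed $k$ and $m$. There are at most $\exp(N[\log2+ks(m)+o_\zeta(1)])$ sequences with the prescribed overlaps. The $k+1$ margins of one pattern form a Gaussian vector whose covariance is within $\zeta$ of $(m^{|j-j'|})$. With $J$ the indicator of $[-\kappa,\kappa]$, they all lie in this interval with probability
\[
\big(J,(JP_\tau J)^kJ\big)+o_\zeta(1)\le\Lambda_\tau^k+o_\zeta(1).
\]
The mean number of such sequences of solutions is therefore at most
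\[
\exp\big(N[\log2+k(s(m)+\alpha\log\Lambda_\tau)+o_\zeta(1)]\big).
\]
By \eqref{eq:neg}, it tends to zero if $k$ is large and $\zeta$ is then small.
\end{proof}

The local entropy of \cite{B25} is $s(m)+\alpha\log\Lambda_\tau$, and it is always positive as $m\to1$. This is compatible with (c). A long no-memory chain with very small steps contains subsampled chains with larger steps, and the obstruction appears at $1-m$ of order $\ell^2$.

\subsection{Comparison with the edge weight}
The edge weight vanishes linearly at $\pm\kappa$, which is the marginal case of the freezing criterion of \cite{SDBL,MPZ}. A frozen regime and a slowdown with $N$ were both noticed in \cite{B25}. We quantify them in order to compare the two algorithms.

\begin{proposition}\label{prop:edge}
Let $g$ be a weight that is smooth on $[-\kappa,\kappa]$ and positive inside, with $g\varphi\sim\rho\,(\kappa-|w|)$ at the boundary for some $\rho>0$. Then
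\[
\Es\langle1-Q(t)\rangle\le t\,N^{-\alpha\rho/2+o(1)} .
\]
If $\alpha\rho>2$, the conclusion of Lemma~\ref{lem:trap} holds for every $m$ close enough to $1$.
\end{proposition}
\begin{proof}
Let $f=\sqrt g$ and $w'=e^{-\tau}w+\sqrt{1-e^{-2\tau}}\,z$, with $w,z$ independent standard Gaussians. Then $1-(f,P_\tau f)=\frac12\E(f(w')-f(w))^2$. We restrict this expectation to $|z|\le R$ and to distances $d=\kappa-|w|$ between $\sqrt\tau\log(1/\tau)$ and $1/\log(1/\tau)$. In this region, as $\tau\to0$,
\[
(f(w')-f(w))^2\varphi(w)=(1+o(1))\frac{\rho}{4d}(w'-w)^2,\qquad w'-w=\sqrt{2\tau}\,z+O(\tau).
\]
Integrating near both boundaries and then letting $R\to\infty$ gives
\begin{equation}\label{eq:edge}
1-(f,P_\tau f)\ge\Big(\frac\rho4-o(1)\Big)\,\tau\log\frac1\tau .
\end{equation}
Since $s(e^{-\tau})\sim\frac\tau2\log\frac1\tau$, Lemma~\ref{lem:trap} applies when $\alpha\rho>2$.

For the first claim, take $e^{-\tau}=1-2/N$. Using $r_i\le\sqrt{\nu(\x^i)/\nu(\x)}$ and \eqref{eq:edge}, we get
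\[
\Es r_i\le(f,P_\tau f)^M\le N^{-\alpha\rho/2+o(1)} .
\]
Each accepted flip changes $Q$ by $2/N$, so $\Es\langle1-Q(t)\rangle\le2t\,\Es r_i$.
\end{proof}

For the edge weight, Eq.~\eqref{eq:int} at $w=\kappa$ gives $\rho=\lambda/2$. In the planted model, the edge dynamics therefore needs at least $N^{1+\alpha\lambda/4-o(1)}$ attempts to decorrelate, at every $\alpha>0$. It is trapped as soon as $\alpha>4/\lambda$. By Lemmas~\ref{lem:G} and \ref{lem:TV}, these conclusions carry over to the original model for $\alpha=O(\ad)$, up to a probability that vanishes with $\ell$. The parabola $1-w^2/\kappa^2$, which approximates $G$ in the simulations of \cite{B25}, has $\rho\sim3/(2\kappa^2)$ as $\kappa\to0$. It is thus trapped above $(4/3+o(1))\kappa^2$.

In contrast, the core dynamics decorrelates in $O(N/\gamma)$ attempts up to $(1-o(1))|\log\kappa|/\lambda$.

\section{Conclusion}
We have proved that Metropolis dynamics with the core weight moves through the SBP solution space along no-memory paths, and we have found its threshold to leading order for small and large $\kappa$. This threshold exceeds that of the edge dynamics by a diverging factor. It also coincides, to leading order, with the density at which long no-memory paths disappear.

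Three points remain open. First, we start the dynamics at equilibrium, and we do not prove that the annealing schedule of \cite{B25} reaches equilibrium from a random configuration. Second, at fixed $\kappa$ our bound makes the long-time overlap small, of order a power of $\ell$, but does not show that it is exactly zero. Third, the constants in Theorem~\ref{thm:all} are too large to be informative at the values $\kappa\approx1$ and $\alpha\approx1$ considered in \cite{B25,B26}. Finally, Theorem~\ref{thm:main}(b) and (c) do not rule out paths with memory above $\ad$. Reaching those may require a bias that is not a product over margins.

\appendix
\section{Computation steps for the flow}\label{app:flow}
We prove Proposition~\ref{prop:flow}. The parameters $\kappa$ and $\alpha$ are fixed, and constants $C$ may depend on them. Functions of one margin act componentwise on vectors of $\mathbb R^M$, products of vectors are componentwise, and a dot denotes the scalar product.

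\subsection{One-dimensional identities}
The function $G$ is even and analytic on $[-\kappa,\kappa]$, with simple zeros at $\pm\kappa$. Hence, with $d=\kappa-|w|$, we have $p\asymp d^2$ and $|F^{(n)}|\le C_nd^{-n-1}$. In particular $F\in L^{5/2}(p)$ and $F'\in L^1(p)$.

The function $a$ is even. It is smooth on the closed interval, because the numerator and denominator in \eqref{eq:a} both have double zeros at $\pm\kappa$. We extend it to a smooth compactly supported function on $\mathbb R$. From $p'=-(F+w)p$ and $(ap)'=-Fp$ we obtain, for every $\sigma\in C_c^\infty(-\kappa,\kappa)$,
\begin{equation}\label{eq:ident}
a(F+w)-a'=F,\qquad p(a)=p(wF),\qquad p(a\sigma')=p(\sigma F),\qquad p(F')=4\lambda+p(wF).
\end{equation}

Let $X_\infty\sim\mathcal N(0,4\eps)$ and $h(y)=\min(1,e^{-y-2\eps})$. A Gaussian integration gives $\E h(X_\infty)=\bar r$ and $\E|h'(X_\infty)|=\bar r/2$. Let $\tilde P_t$ be the semigroup generated by $4\eps\partial^2-y\partial$. As in the generator approach to Stein's method \cite{Barbour}, the function $\psi=\int_0^\infty e^{-t}\tilde P_th'\,dt$ solves
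\begin{equation}\label{eq:stein}
y\psi(y)-4\eps\psi'(y)=h(y)-\bar r .
\end{equation}
Since $-1\le h'\le0$, we have
\begin{equation}\label{eq:psi}
-1\le\psi\le0,\qquad\E\,\psi(X_\infty)^2\le\E|\psi(X_\infty)|=\bar r/2 .
\end{equation}
The derivative $\psi'$ is bounded and continuous, because $\|(\tilde P_th')'\|_\infty\le Ct^{-1/2}$.

\subsection{Increments in the planted model}
Write $w=w(\x)$ and $\delta_j=w(\x^j)-w(\x)\in\mathbb R^M$, so that $\sum_j\delta_j=-2w$. Under $\Ps$ the rows $\mu$ are independent and $w^\mu$ has density $p$. Given $w$, the vector $(\delta_j^\mu)_j$ is Gaussian with mean $-2w^\mu/N$ and covariance $\frac4N({\bf 1}_{j=j'}-\frac1N)$. Fix $i$, put $b=\delta_i$, and let $j\ne i$. We use four consequences.

\begin{itemize}
\item[(i)] Given $(w,b)$, the family $(\delta_j)_{j\ne i}$ is Gaussian with covariance at most $\frac4N{\rm Id}$. Each $\delta_j$ has mean $-(2w+b)/(N-1)$ and covariance $v\,{\rm Id}$, where $(N-1)v\to4$.
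\item[(ii)] By detailed balance, $(w,\delta_j,b)$ and $(w+\delta_j,-\delta_j,b)$ have the same law under the finite measure $r_j\Ps$.
\item[(iii)] For a vector $V=V(w,\delta_j)$ and $n\ge2$,
\[
\Es\big[r_j|b\cdot V|^n\big]\le C_n\,\Es\big[r_j(\|V\|^2/N)^{n/2}\big].
\]
Indeed, we can apply (i) with $i$ and $j$ exchanged, and $\|2w+\delta_j\|^2\le4\kappa^2M$ when $r_j>0$.
\item[(iv)] For $f\in L^1(p)$, the law of large numbers gives $\sum_\mu f(w^\mu)(\delta_j^\mu)^2\to4\alpha p(f)$ in $L^1$. For $f\in L^2(p)$, the variable $\delta_j\cdot f(w)$ is bounded in $L^2$. Given $w$ it is Gaussian, with mean tending to $-2\alpha p(wf)$ and variance tending to $4\alpha p(f^2)$. The norm $\|\delta_j\|$ is bounded in every $L^n$. The same statements hold for $b$.
\end{itemize}

Let $Y_j=-\log[W(w+\delta_j)/W(w)]$, so that $r_j=\min(1,e^{-Y_j})$. With probability tending to one, $d^\mu\ge N^{-2/5}$ and $|\delta_j^\mu|\le N^{-9/20}$ for all $\mu$. On this event, the third-order Taylor remainder of $Y_j$ is at most $CN^{-27/20}\sum_\mu(d^\mu)^{-3}$, whose mean is $O(N^{-7/20}\log N)$. By (iv) and \eqref{eq:ident}, the second-order term tends to $2\alpha p(F')=2\eps+2\alpha p(wF)$. Thus
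\begin{equation}\label{eq:Y}
Y_j-\big[\delta_j\cdot F(w)+2\alpha p(wF)+2\eps\big]\to0\quad\text{in probability}.
\end{equation}
This also holds for $j=i$. Define
\[
X=b\cdot F(w)+2\alpha p(wF).
\]
Then $X$ converges in law to $X_\infty$, and $r_i-h(X)\to0$ in $L^1$. In particular $\Es r_i\to\bar r$.

\subsection{Definition of the flow}
Take $\sigma\in C_c^\infty(-\kappa,\kappa)$, a smooth approximation of $F$. From now on, $o(1)$ denotes a variable whose $L^1(\Ps)$ norm vanishes when first $N\to\infty$ and then $\sigma\to F$ in $L^2(p)$. It suffices to prove \eqref{eq:AB} in this iterated limit, since $\sigma$ can then be chosen to approach $F$ slowly with $N$.

For $u,\delta\in\mathbb R^M$, set
\begin{align*}
H(u)&=b\cdot\sigma(u)+2\alpha p(w\sigma),&\bar\psi(\delta)&=\tfrac12\big[\psi(H(w))+\psi(H(w+\delta))\big],\\
\bar a(\delta)&=\tfrac12\big[a(w)+a(w+\delta)\big],&K(\delta)&=b\cdot(\bar a(\delta)\,\delta).
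\end{align*}
The flow is
\begin{equation}
\theta_j=-\frac{K(\delta_j)\,\bar\psi(\delta_j)}{2\bar r},\qquad j\ne i .
\end{equation}
Flipping spin $j$ exchanges $w$ and $w+\delta_j$, reverses $\delta_j$ and preserves $b$. Hence $\theta_j(\x^j)=-\theta_j(\x)$, as required.

We now collect the approximations needed below. We drop the index $j$ and write $\E'$ for the conditional expectation given $(w,b)$. By (iv), $\Es(H(w)-X)^2\to4\alpha p((F-\sigma)^2)$. By (iii), the three variables
\[
H(w+\delta)-H(w),\qquad b\cdot[(\bar a-a(w))w],\qquad b\cdot[a'(w+\delta)-a'(w)]
\]
are $O(N^{-1/2})$ in $L^2(r\Ps)$. Therefore $\bar\psi$ and $\psi'(H(w+\delta))$ can be replaced by $\psi(X)$ and $\psi'(X)$ whenever they multiply a variable bounded in $L^n(r\Ps)$ for some $n>1$.

Next, let $V=\bar aF(w+\delta)-a(w)F(w)$. When $r>0$,
\[
\|V\|\le C\|(F-\sigma)(w+\delta)\|+C\|(F-\sigma)(w)\|+C_\sigma\|\delta\| .
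\]
Using (iii), and (ii) for the first term, we get
\begin{equation}\label{eq:V}
\Es\big[r\,(b\cdot V)^2\big]\le C\,p((F-\sigma)^2)+C_\sigma/N .
\end{equation}

Finally, (iii) shows that $\sqrt NK$ is bounded in every $L^n(r\Ps)$. It also shows that $\sqrt NK$ differs from $\sqrt N(ba(w))\cdot\delta$ by $O(N^{-1/2})$ in $L^2(r\Ps)$. Given $(w,b)$, this last variable and $\delta\cdot F(w)$ are jointly Gaussian. Their covariance $\sqrt Nv\,b\cdot(aF)(w)$ tends to zero. The first has mean tending to zero and variance $Nv\|ba(w)\|^2\to16\omega$.

By \eqref{eq:Y}, the conditional law of $(Y,\sqrt NK)$ therefore converges in probability to $\mathcal N(2\eps,4\eps)\otimes\mathcal N(0,16\omega)$. Consequently
\begin{equation}\label{eq:lim}
\E'r=\bar r+o(1),\qquad\E'[r{\bf 1}_{Y>0}]=\frac{\bar r}2+o(1),\qquad\E'[rNK^2]=16\,\omega\bar r+o(1).
\end{equation}

\subsection{Energy of the flow}
From \eqref{eq:defAB}, \eqref{eq:lim} and \eqref{eq:psi},
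\[
\Es A_i^2=\frac{N-1}{8\bar r^2}\,\Es\big[rK^2\bar\psi^2\big]=\frac{2\omega}{\bar r}\,\E\,\psi(X_\infty)^2+o(1)\le\omega+o(1).
\]
This is the first bound in \eqref{eq:AB}.

\subsection{Conditional mean of the divergence}
At fixed $w$, the rate $r$ is a Lipschitz function of $\delta$. Its gradient is $-r{\bf 1}_{Y>0}F(w+\delta)$ almost everywhere, with the value zero where $r=0$. By (i) and Gaussian integration by parts in $\delta$,
\[
-2\bar r\,\E'T=(N-1)\E'[r\bar\psi K]=-\E'\big[r\bar\psi\;b\cdot(\bar a(2w+b))\big]+(N-1)v\sum_\mu b^\mu\,\E'\big[\partial_\mu(r\bar\psi\bar a^\mu)\big].
\]
The derivative can fall on $r$, on $\bar a$ or on $\bar\psi$, so there are four terms in total. We evaluate them with (iv), \eqref{eq:V} and \eqref{eq:lim}. In sums against $(b^\mu)^2$, replacing $w+\delta$ by $w$ costs at most $C_\sigma\sum_\mu(b^\mu)^2|\delta^\mu|=o(1)$. Up to $o(1)$, the four terms are
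\begin{align*}
-\E'\big[r\bar\psi\;b\cdot(\bar a(2w+b))\big]&=-2\bar r\,\psi(X)\big[b\cdot(a(w)w)+2\alpha p(a)\big],\\
-4\,\E'\big[r{\bf 1}_{Y>0}\bar\psi\;b\cdot(\bar aF(w+\delta))\big]&=-2\bar r\,\psi(X)\;b\cdot(a(w)F(w)),\\
2\,\E'\big[r\bar\psi\;b\cdot a'(w+\delta)\big]&=2\bar r\,\psi(X)\;b\cdot a'(w),\\
2\,\E'\Big[r\psi'(H(w+\delta))\sum_\mu(b^\mu)^2\bar a^\mu\sigma'(w^\mu+\delta^\mu)\Big]&=2\bar r\,\psi'(X)\;4\alpha p(a\sigma').
\end{align*}
By \eqref{eq:ident}, the first three add up to $-2\bar rX\psi(X)$. In the fourth, $\alpha p(a\sigma')=\alpha p(\sigma F)\to\eps$. The Stein equation \eqref{eq:stein} now gives
\begin{equation}\label{eq:mean}
\E'T=X\psi(X)-4\eps\psi'(X)+o(1)=h(X)-\bar r+o(1)=r_i-\bar r+o(1).
\end{equation}

\subsection{Fluctuations of the divergence}
By (i), the Gaussian Poincar\'e inequality applies conditionally on $(w,b)$. Each term of $T$ depends on a single $\delta_j$, so
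\begin{equation}\label{eq:poinc}
{\rm Var}(T\,|\,w,b)\le4\,\E'\|\nabla_\delta(r\theta)\|^2=\frac1{\bar r^2}\,\E'\big\|r\bar\psi\nabla K+\bar\psi K\nabla r+rK\nabla\bar\psi\big\|^2 .
\end{equation}
We bound the three terms using $r^2\le r$.

First, $\partial_\mu K=b^\mu a(w^\mu)+O(|b^\mu\delta^\mu|)$. Hence $\|\nabla K\|^2\to4\omega$ in $L^1$, and
\[
\E'\|r\bar\psi\nabla K\|^2\le4\,\omega\bar r\,\psi(X)^2+o(1).
\]

Second, $\|\nabla r\|\le r\|F(w+\delta)\|$. By (ii), $\|F(w+\delta)\|^2/N$ has the same law as $\|F(w)\|^2/N$ under $r\Ps$. It is therefore bounded in $L^{5/4}$ and converges to $\eps$. Since $NK^2$ has bounded moments of all orders, \eqref{eq:lim} gives
\[
\E'\|\bar\psi K\nabla r\|^2\le16\,\eps\omega\bar r\,\psi(X)^2+o(1).
\]

Third, $\|\nabla\bar\psi\|\le C_\sigma\|b\|$. The last term thus has mean square $O(1/N)$.

We take the square root in \eqref{eq:poinc} and use the triangle inequality. We then average over $(w,b)$ and use \eqref{eq:psi}:
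\[
\Es|T-\E'T|\le\frac{2\sqrt{\omega\bar r}\,(1+2\sqrt\eps)}{\bar r}\;\E|\psi(X_\infty)|+o(1)=(1+2\sqrt\eps)\sqrt{\omega\bar r}+o(1).
\]
Together with \eqref{eq:mean}, this is the second bound in \eqref{eq:AB}. All the estimates are independent of $i$ by symmetry. \qed

\section{Computing with the top eigenfunction}\label{app:G}
We prove Lemma~\ref{lem:G}. Integrating \eqref{eq:G} gives, for $0\le w\le\kappa$,
\begin{equation}\label{eq:int}
-\varphi(w)G'(w)=\lambda\int_0^wG\varphi\ \in\ [0,\lambda/2].
\end{equation}
Hence $G$ decreases on $[0,\kappa]$, and its maximum is $G_0=G(0)$.

\subsection{Small margin}
On $[-\kappa,\kappa]$, the density $\varphi$ is constant up to a factor $1+O(\kappa^2)$. The Rayleigh principle therefore gives $\lambda\sim\pi^2/(4\kappa^2)$. For $w\ge0$, the monotonicity of $\varphi$ yields
\[
0\le a(w)p(w)=\int_w^\kappa(-G^2)'\varphi\le G(w)^2\varphi(w).
\]
Thus $p(a^2)\le1\le C\lambda\kappa^2$.

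By the Cauchy-Schwarz inequality, $G_0^2\le\kappa\int_0^\kappa G'^2\le C\lambda\kappa$. We have $\chi(g_{\rm core})\le\int G^4\varphi\le G_0^2$. Since $1\le G_0\int G\varphi$, we also have $\chi(g_{\rm edge})\le(\int G\varphi)^{-2}\le G_0^2$. For the flat weight, $\chi\le C/\kappa\le C\lambda\kappa$.

\subsection{Large margin}
The test function $1-w^2/\kappa^2$ shows that $\lambda\to0$. The Gaussian Poincar\'e inequality gives ${\rm Var}_\varphi(G)\le\lambda$, so $G\to1$ in $L^2(\varphi)$. By \eqref{eq:int}, $G$ varies by $O(\lambda)$ on $[0,1]$, and therefore $G_0\to1$. Integrating \eqref{eq:int} once more,
\[
G_0=\lambda\int_0^\kappa\frac{dw}{\varphi(w)}\int_0^wG\varphi .
\]
The inner integral tends to $1/2$ uniformly for $w\ge\kappa/2$, and the range $w<\kappa/2$ is negligible. Since $\int_0^\kappa dw/\varphi(w)\sim1/(\kappa\varphi(\kappa))$, we obtain $\lambda\sim2\kappa\varphi(\kappa)$.

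For $w\ge0$, Eq.~\eqref{eq:int} gives $0\le a(w)p(w)\le\lambda G(w)(\kappa-w)$. Using $\varphi(\kappa)/\varphi(w)\le e^{-\kappa(\kappa-w)/2}$, we find
\[
p(a^2)\le2\lambda^2\int_0^\kappa\frac{(\kappa-w)^2}{\varphi(w)}\,dw\le\frac{32\lambda^2}{\kappa^3\varphi(\kappa)}\le\frac{C\lambda}{\kappa^2} .
\]
Eq.~\eqref{eq:int} also gives $G_0-G(w)\le C\lambda/[(1+w)\varphi(w)]$ on $[0,\kappa]$. Hence
\[
\int_{\mathbb R}(G_0-G)^2\varphi\le\frac{C\lambda^2}{\kappa^3\varphi(\kappa)}+2G_0^2\Phi(-\kappa)\le\frac{C\lambda}{\kappa^2} .
\]
Up to a constant, this bounds the variances of both $G$ and $G^2$. So $\chi\le C\lambda/\kappa^2$ for the edge and core weights. For the flat weight, $\chi\sim2\Phi(-\kappa)\le C\lambda/\kappa^2$. \qed

\end{document}
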